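# Exactly Superconformal Dilatonic Supergravity in Two Dimensions and the Persistence of the Quantum Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize the supersymmetric CGHS model, with any number $N$ of matter multiplets, in the superconformal gauge. We give an explicit superpotential with the correct weak coupling limit and prove that it is exactly marginal. At every order in the cosmological coupling, and with no expansion in loops, the Heisenberg fields are finite, local and covariant under a superconformal algebra with zero central charge. The construction also works for a general prepotential. Order by order, expectation values tend to the classical collapse solution at large mass and, for a suitable prepotential, to the evaporating RST black hole at large $N$. Supersymmetry therefore does not remove the black hole.

## 1. Introduction

The model of Callan, Giddings, Harvey and Strominger (CGHS) [1] allows the formation and evaporation of a black hole to be followed in detail. Its quantization in the conformal gauge must be a conformal field theory with zero central charge [2]. For the bosonic model this requirement leads to the soluble theories of Bilal and Callan, of de Alwis [3], and of Russo, Susskind and Thorlacius (RST) [4].

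The supersymmetric model was constructed by Nojiri and Oda [5] and by Park and Strominger [6]. Nojiri and Oda quantized it with a single exponential as the superpotential. They found no bosonic potential, argued that the same happens for other exactly marginal exponentials, and concluded that there is no quantum black hole. Their interaction is also known as the lightlike tachyon of type 0 strings [7].

Two later constructions restored the black hole. Bilal [8] supersymmetrized the RST model, but only semiclassically. Danielsson [9] showed that a superpotential of quantum dimension $(\frac12,\frac12)$ can have the correct weak coupling limit (we follow the account of this work in [10]). A different approach integrates out the geometry in a temporal gauge and treats the matter perturbatively [11].

The condition on the dimension is linear in the interaction. It is the condition seen in the loop expansion [12], but at finite coupling it is only the first order of exact marginality, since collisions of several interaction vertices can produce further anomalies [13]. To our knowledge, no superpotential has been shown both to be exactly marginal and to reduce to that of the classical model.

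In this paper we construct one for every $N\ge0$, build the Heisenberg operators to all orders in the cosmological coupling $\lambda$, and derive the black hole from their expectation values. The main point is that the classical superpotential can be matched, up to terms nonperturbative in $e^{\phi}$, using an entire function of order $2/3$. Such a function is a superposition of exponentials with arbitrarily small exponents, so no collision of vertices becomes too singular.

Several tools are borrowed. We generate supersymmetric contact terms by analytic continuation [14], and we use sector decomposition [15] and causal perturbation theory [16], in the form applied to exponential interactions in [17]. The finiteness of a linear function times an exponential was noticed for a boundary interaction in [18].

Section 2 identifies the classical superpotential and recalls the solutions. Section 3 constructs the quantum theory, and Section 4 finds the black holes in it. Section 5 discusses the scope of the results.

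## 2. Classical Black Hole

We take $ds^2=-e^{2\rho}dx^+dx^-$, $z=(x^\pm,\theta^\pm)$ and $D_\pm=\partial/\partial\theta^\pm+\theta^\pm\partial_\pm$. The symbol $\int dz$ means $\int dx^+dx^-$ of the coefficient of $\theta^+\theta^-$. Complex conjugation does not reverse the order of Grassmann numbers.

Let $\Phi$ and $\hat\rho$ be the superfields containing $\phi$ and $\rho$. Put $U=e^{-2\Phi}$ and $V=\hat\rho-\Phi$, with lowest components $u$ and $v$. In the superconformal gauge the action of [5,6] is

$$
S=\frac1\pi\int dz\Big[-D_+UD_-V-D_+VD_-U+\frac12\sum_{i=1}^N D_+\Sigma_iD_-\Sigma_i+2\lambda W\Big],\tag{1}
$$

$$
W=e^{\hat\rho-2\Phi}=\sqrt U\,e^V .\tag{2}
$$

The matter fields $\Sigma_i$ are free, and

$$
D_-D_+U=\lambda W_V,\qquad D_-D_+V=\lambda W_U .\tag{3}
$$

With the fermions set to zero and the auxiliary fields eliminated, these become

$$
\partial_+\partial_-u=-\lambda^2\partial_v(W_uW_v),\qquad \partial_+\partial_-v=-\lambda^2\partial_u(W_uW_v).\tag{4}
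$$

For (2) we have $2W_uW_v=e^{2v}$, which gives the CGHS equations. The quantum superpotential of [5] was matched to $e^{\hat\rho-\Phi}=e^V$ instead. It has $W_U=0$, so its potential vanishes already at the classical level.

We shall treat the more general form

$$
W=e^VF(\Omega),\qquad \Omega=U-\tfrac k2V ,\tag{5}
$$

where $k$ represents the anomaly. We call $F$ a *prepotential* if it is real, continuous and polynomially bounded on $[0,\infty)$, and analytic on $(0,\infty)$.

The main examples are $F_0=\sqrt\Omega$ and Bilal's prepotential [8]. For $k>0$ the latter is given, on $e^{-2\phi}\ge k/4$, by

$$
F_k=e^{-\phi}+\tfrac k4e^{\phi},\qquad \Omega=e^{-2\phi}+\tfrac k2\phi-\Omega_k,\qquad \Omega_k=\tfrac k4\big(1-\ln\tfrac k4\big).\tag{6}
$$

Here $F_k'=e^\phi/2$ and $F_k-\frac k2F_k'=e^{-\phi}$, so again $2W_uW_v=e^{2v}$.

In the gauge $v=0$ we must solve $\partial_+\partial_-u=-\lambda^2$ and the constraints $\partial_\pm^2u+T^m_{\pm\pm}=0$. For a smooth matter pulse with energy density $\tau(x^+)$, the solution on $x^+>0>x^-$ is

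$$
u_*=-\lambda^2x^+x^--\tfrac k4\ln(-\lambda^2x^+x^-)-\Omega_k-\int_0^{x^+}\!dy\,(x^+-y)\,\tau(y),\tag{7}
$$

$$
T^m_{++}=\tau-\frac{k}{4(x^+)^2},\qquad T^m_{--}=-\frac{k}{4(x^-)^2}.\tag{8}
$$

The singularity is at $u_*=0$, and a point is trapped if $\partial_\pm u_*<0$. After the pulse the apparent horizon is $\lambda^2x^-=-\int\tau-k/4x^+$. For $k=0$, with $\Omega_0=0$, this is the CGHS collapse. For $k>0$ it is the evaporating RST black hole. For $k=0$ there is also the eternal black hole $u_*=M-\lambda^2x^+x^-$, with $T^m=0$.

## 3. Quantum Effects

As in [2,3,5], we start from free fields $U,V$ with a background charge. They are null combinations of the fields $\hat X,\hat Y$ of [5], and they remain regular at $N=8$. An operator is represented by its normal ordered symbol, a functional on smooth solutions of the free equations. This avoids the infrared problem of massless fields [17].

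Let $z^\pm_{ij}=x_i^\pm-x_j^\pm-\theta_i^\pm\theta_j^\pm$. Functions of $z_{ij}^\pm$, including the step function $\Theta$, are defined by expanding in $\theta_i\theta_j$. The only contraction is $\langle U(z_i)V(z_j)\rangle=\langle V(z_i)U(z_j)\rangle=\frac14L_{ij}$, where

$$
L_{ij}=\ln|z_{ij}^+z_{ij}^-|+i\pi\big[a\,\Theta(z^+_{ij})\Theta(z^-_{ij})+b\,\Theta(-z^+_{ij})\Theta(-z^-_{ij})\big].\tag{9}
$$

Here $(a,b)=(1,1)$ for time ordering and $(-1,-1)$ for anti-time ordering. In an ordinary product it is $(1,-1)$ if $i$ stands to the left of $j$, and $(-1,1)$ otherwise. Differentiation gives $D_-D_+L_{ij}=-i\pi(a+b)\,\delta(z_i,z_j)$.

The bosonic part of the gravitational stress tensor is $\partial_\pm^2u-2\partial_\pm u\,\partial_\pm v+\frac\kappa2\partial_\pm^2v$. A superconformal transformation with even parameter $E(x^+,\theta^+)$ acts by

$$
\delta_EV=\mathcal LV+\tfrac12\partial_+E,\qquad \delta_EU=\mathcal LU+\tfrac\kappa4\partial_+E,\qquad \mathcal L=E\partial_++\tfrac12(D_+E)D_+ ,\tag{10}
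$$

and similarly for the other chirality. The total central charge, including ghosts, is $3-12\kappa+\frac32N-15$. We set $\kappa=(N-8)/8$ so that it vanishes.

The operator $:\!e^{sU+\beta V}\!:$ has dimension $\Delta=(2\beta+\kappa s+s\beta)/4$. This equals $\frac12$ when

$$
\beta=\beta(s)=\frac{2-\kappa s}{2+s}=1-\frac{Ns}{8(2+s)} .\tag{11}
$$

The choice made in [5] is $s=0$. To reproduce $\sqrt U$ we need a superposition. The Laplace representation of $\sqrt U$ uses negative $s$. The degree of the singularity of $n$ colliding vertices then grows like $n^2$, while the integration measure compensates only a degree of order $n$. We therefore look for a superposition concentrated at $s=0$.

**The superpotential.** For a prepotential $F$ define

$$
(M_\ell F)(t^2)=\int_{-\infty}^\infty\frac{dt'}{\ell}\,\chi\Big(\frac{t-t'}\ell\Big)F(t'^2),\qquad \chi(t)=\int_{-\infty}^\infty\frac{dp}{2\pi}\,e^{-p^4+ipt}.\tag{12}
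$$

The function $\chi$ is even and entire. Its integral is 1, and its first three moments vanish. Shifting $p$ by $\pm i$ gives $|\chi(x+iy)|\le Ce^{-|x|+C|y|^{4/3}}$. If $t$ is within an angle $\pi/16$ of the real axis, we may first rotate the contour to make $pt$ real, and then $|\chi(t)|\le Ce^{-|t|}$.

By the first bound, the integral defining $M_\ell F$ is entire in $t$. It is also even in $t$, so $M_\ell F$ is entire in $u=t^2$, and

$$
|M_\ell F(u)|\le C\exp\big(C|u|^{2/3}\ell^{-4/3}\big),\tag{13}
$$

with $C$ independent of $\ell$ for $\ell\le1$. Moreover,

$$
M_\ell F=F+O(\ell^4)\qquad(\ell\to0),\tag{14}
$$

uniformly on a complex neighbourhood of any compact subset of $(0,\infty)$. To see this, deform the $t'$ contour, inside the domain of analyticity, into a tent with apex $t$ and inclination at most $\pi/16$. The second bound then applies on the whole contour, and the moments are unchanged. Taylor expansion of $F(t'^2)$ to third order about $t$ gives (14).

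We now set $f=M_\ell F$ with $\ell^4=N+1$. For $F=\sqrt u$, the identity $|t|=\frac2\pi\int_0^\infty dp\,(1-\cos pt)/p^2$ gives

$$
f(u)=\frac2\pi\int_0^\infty\frac{dp}{p^2}\Big[1-e^{-(N+1)p^4}\cos(p\sqrt u)\Big]=\sqrt u+O\big(e^{-\sqrt u/\ell}\big)\qquad(u\to+\infty).\tag{15}
$$

The error estimate holds because $f(t^2)-t$ is the smoothing of $|t'|-t'$, which vanishes for $t'>0$.

Since $f$ has order less than 1, the series $m(s)=\sum_jf^{(j)}(0)s^{-j-1}$ converges for every $s\ne0$. For any $A(s)=\sum A_js^j$ holomorphic near zero,

$$
\oint\frac{ds}{2\pi i}\,m(s)A(s)\,e^{su}=\sum_jA_jf^{(j)}(u),\tag{16}
$$

where the contour is an *arbitrarily small* circle about zero. Our quantum superpotential is

$$
W=\oint\frac{ds}{2\pi i}\,m(s):\!e^{sU+\beta(s)V}\!:\,.\tag{17}
$$

It is hermitian and has dimension $(\frac12,\frac12)$. Its weak coupling limit is checked in Section 4.

Let $\mathcal D=I_+\times I_-$ be a bounded null rectangle. Choose $g=g_+(x^+)g_-(x^-)$, with $0\le g_\pm\le1$ smooth, compactly supported and equal to 1 on $I_\pm$. For $O=U,\,V,\,e^{bV},\,W,\,W_U$ or $W_V$, define the Heisenberg field by Bogoliubov's formula,

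$$
O_\lambda(z)=\mathcal S^{-1}\,T\big(\mathcal S\,O(z)\big),\qquad \mathcal S=T\exp\Big(\frac{2i\lambda}\pi\int dz\,gW\Big).\tag{18}
$$

We shall prove the following, *for every $N\ge0$, every prepotential and every order in $\lambda$*.

1. These fields and their products exist as distributions, with no divergent subtraction beyond normal ordering.
2. They are hermitian and commute at spacelike separation. They obey $D_-D_+U_\lambda=\lambda g\,(W_V)_\lambda$ and $D_-D_+V_\lambda=\lambda g\,(W_U)_\lambda$.
3. Under the free superconformal generators with parameters supported in $I_\pm$, they transform exactly as their free counterparts do.

**Finiteness.** Any product of ordered groups of $n$ exponentials has the form

$$
K_\delta:\!e^{\sum_i(s_iU+\beta_iV)(z_i)}\!:\,,\qquad K_\delta=\prod_{i<j}e^{\delta_{ij}L_{ij}},\qquad \delta_{ij}=\tfrac14(s_i\beta_j+s_j\beta_i).\tag{19}
$$

The normal ordered factor is smooth in the $z_i$. In $K_\delta$ we regard the $\delta_{ij}$ as independent variables. For $\mathrm{Re}\,\delta_{ij}>3$ it is an unambiguous $C^2$ function. We show that it continues holomorphically, as a distribution, to the region $\mathrm{Re}\,\delta_{ij}>-1/n^2$.

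Fix the order of the $x_i^+$ and the order of the $x_i^-$. The phases are then constant, and $K_\delta$ is a product of two chiral factors. Consider one of them, with $x_1>\dots>x_n$ and $x_{ij}=x_i-x_j$. Each $\theta_i$ can occur only once, so this factor is a sum over sets $P$ of *disjoint* pairs:

$$
\sum_P\ \prod_{(ij)\in P}\Big(-\frac{\delta_{ij}\,\theta_i\theta_j}{x_{ij}}\Big)\prod_{i<j}x_{ij}^{\delta_{ij}} .\tag{20}
$$

Cut the row of points at its largest gap, cut each part at its own largest gap, and continue. This divides the integration region into finitely many sectors. Each is labelled by a nested family of clusters $C$ with $|C|\ge2$.

In a sector, write the largest gap of $C$ as $\prod_{C'\supseteq C}t_{C'}$. Then $0\le t_C\le1$, except for the full cluster, whose variable is bounded by the support of the test function. The Jacobian is $\prod_Ct_C^{|C|-2}$. Each $x_{ij}$ equals $\prod_{C\ni i,j}t_C$ times a polynomial in the $t$'s that is at least 1.

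A term of (20), multiplied by a test function, therefore becomes

$$
\prod_{(ij)\in P}\delta_{ij}\ \prod_Ct_C^{\alpha_C-1}dt_C,\qquad \alpha_C=|C|-1-p_C+\sum_{\{i,j\}\subset C}\delta_{ij},\tag{21}
$$

times a function that is smooth in $t$ and entire in $\delta$. Here $p_C\le|C|/2$ is the number of pairs of $P$ inside $C$.

The integer $|C|-1-p_C$ is at least 1 unless $C$ is itself a pair of $P$. Apart from that case, $\mathrm{Re}\,\alpha_C>\frac12$ and the integral converges. If $C=(ij)\in P$, then $\alpha_C=\delta_{ij}$, and the prefactor $\delta_{ij}$ cancels the pole:

$$
\delta\int_0^1dt\,t^{\delta-1}\varphi(t)=\varphi(1)-\int_0^1dt\,t^{\delta}\varphi'(t).
$$

Doing this for both chiralities proves the continuation. It also bounds $K_\delta$, locally uniformly in $\delta$, by the $C^n$ norm of a test function with fixed support.

At any given order we now take the circles in (17) so small that all $|\delta_{ij}|<1/n^2$. The contour integrals exist, and by holomorphy they do not depend on the radii. One and the same $W$ therefore serves at all orders. Insertions of $U$ and $V$ are obtained by differentiating an exponential at $s=\beta=0$.

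Between different ordered groups this definition agrees with the usual Wick product. Indeed, each group has a translation invariant kernel and the factors joining the groups have positive frequency, so that product exists [16] and is holomorphic in $\delta$. This proves statement 1.

We shall also need a *deletion rule*: setting $\delta_{ij}=0$ simply omits the factor $(ij)$. When the other exponents are large, $K_\delta$ is a $C^2$ function times the distribution $e^{\delta_{ij}L_{ij}}$. The latter has order at most two, is holomorphic for $\mathrm{Re}\,\delta_{ij}>-1$, and equals 1 at $\delta_{ij}=0$. Continuation in the other exponents gives the rule, and the argument can be repeated for further pairs. In particular, the kernel factorizes between sets of points that are not joined. If a point is joined to just one other, its factor splits off as a distribution in their relative coordinate.

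**Locality and the field equations.** The ordered products have three properties:

- They are symmetric.
- They factorize as $T(AB)=T(A)T(B)$ when no point of $A$ lies in the causal past of a point of $B$.
- The anti-time-ordered series is both the conjugate and the inverse of $\mathcal S$.

Each is a linear identity among the kernels (19). For large $\mathrm{Re}\,\delta$ it follows from the phases in (9) away from the light cones, and everywhere by continuity. It then holds near $\delta=0$ by analytic continuation. These three properties imply that the fields (18) are hermitian and commute at spacelike separation [16].

By the deletion rule, inserting $U(z_0)$ multiplies the symbol (19) by $U(z_0)+\frac14\sum_j\beta_jL_{0j}$. Apply $D_-D_+$ at $z_0$. The free field and the ordinary contractions give zero. Each vertex in the same time-ordered group gives $-\frac{i\pi}2\beta_j\,\delta(z_0,z_j)$. The factor $\beta_j$ turns $W$ into $W_V$, and $-\frac{i\pi}{2}\cdot\frac{2i\lambda}{\pi}=\lambda$. This is the equation for $U_\lambda$. Replacing $\beta_j$ by $s_j$ gives the equation for $V_\lambda$, and statement 2 follows.

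**Superconformal symmetry.** Wick's theorem gives the action of a free generator on the normal ordered factor $\mathcal N$ in (19):

$$
\delta_E\mathcal N=\Big[\sum_i(\mathcal L_i+\Delta_i\partial_+E_i)+\sum_{i<j}\delta_{ij}r_{ij}\Big]\mathcal N,\qquad r_{ij}=\frac{(\mathcal L_i+\mathcal L_j)z^+_{ij}}{z^+_{ij}} .\tag{22}
$$

The last sum comes from double contractions. For $E=\xi(x)+2\theta\eta(x)$, with $q=(\xi_i-\xi_j)/x_{ij}$, we have

$$
r_{ij}=q+\theta_i\theta_j\,\frac{q-\frac12(\xi_i'+\xi_j')}{x_{ij}}+(\theta_i+\theta_j)\,\frac{\eta_i-\eta_j}{x_{ij}},
$$

which is smooth also at $x_i=x_j$.

For large $\mathrm{Re}\,\delta$ the chain rule gives $\sum_i\mathcal L_iK_\delta=\sum_{i<j}\delta_{ij}r_{ij}K_\delta$. Its coefficients are smooth, so this identity survives the continuation. Hence, *including coincident points*,

$$
\delta_E(K_\delta\mathcal N)=\sum_i(\mathcal L_i+\Delta_i\partial_+E_i)(K_\delta\mathcal N).\tag{23}
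$$

At an interaction vertex $\Delta_i=\frac12$, and for any $Y$

$$
(\mathcal L+\tfrac12\partial_+E)Y=\tfrac12\partial_+(EY)+\tfrac12D_+(E\,D_+Y).
$$

The integral of this against $g$ vanishes, because $g$ does not depend on $x^+$ on the support of $E$. Only the variations of the external operators remain. The other chirality is treated in the same way, and statement 3 is proved.

Thus no beta function or anomalous dimension arises at any order. The constraints of the interacting theory are represented by the free generators, whose total central charge is zero.

## 4. Quantum Black Hole

We take expectation values in coherent states, by evaluating symbols on a free solution $U=u_0(x)$, $V=0$. To treat large mass and large $N$ together, introduce a parameter $\epsilon\to0$ with

$$
u_0=\bar u_0/\epsilon,\qquad \lambda=\epsilon^{-1/2}\bar\lambda,\qquad F(u)=\epsilon^{-1/2}\bar F(\epsilon u),\qquad \epsilon\kappa=k+O(\epsilon).\tag{24}
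$$

The barred quantities are fixed, and $\bar u_0>0$ on the support of $g$. Two cases are of interest.

- **(A)** $N$ is fixed, $k=0$ and $F=\bar F=\sqrt u$. The superpotential is independent of $\epsilon$, and the mass becomes large.
- **(B)** $\epsilon=8/N$, $k=1$ and $\bar F=F_1$. Then $F=F_{N/8}$, which also behaves as $\sqrt u$ at weak coupling.

Put $\bar W=e^V\bar F(U-kV/2)$ and $G(z_i,z_j)=\Theta(z^+_{ij})\Theta(z^-_{ij})$. The retarded solution of (3) with coupling $\bar\lambda g$ is the unique power series satisfying

$$
U_{cl}=\bar u_0-\bar\lambda\int G\,g\,\bar W_V,\qquad V_{cl}=-\bar\lambda\int G\,g\,\bar W_U .\tag{25}
$$

We now show that, at each order in $\bar\lambda$ and as distributions in $z_0$,

$$
\big\langle\big(:\!e^{\sigma_0\epsilon U+\beta_0V}\!:\big)_\lambda(z_0)\big\rangle=e^{\sigma_0U_{cl}(z_0)+\beta_0V_{cl}(z_0)}+O(\epsilon),\tag{26}
$$

uniformly for bounded complex $\sigma_0,\beta_0$. At a given order the left side is defined by (18) and (19) once $\epsilon$ is small.

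Write $s_i=\epsilon\sigma_i$ and $f(u)=\epsilon^{-1/2}\bar f(\epsilon u)$. Then $\bar f=M_{\bar\ell}\bar F$ with $\bar\ell^4=\epsilon^2(N+1)=O(\epsilon)$.

The kernel of (18) at order $n$ is $R=\sum_I(-1)^{|I|}K^I_\delta$, where $I\subset\{1,\dots,n\}$ labels the vertices taken from $\mathcal S^{-1}$. Expand it as $R=\sum_JR_J\,\sigma_1^{J_1}\cdots\sigma_n^{J_n}$. By (16), the coefficient of $\bar\lambda^n$ on the left of (26) is

$$
\frac{e^{\sigma_0\bar u_0(x_0)}}{n!}\Big(\frac{2i}{\pi\epsilon}\Big)^n\sum_J\int R_J\prod_{i=1}^ndz_i\,g(x_i)\,\bar f^{(J_i)}\big(\bar u_0(x_i)\big).\tag{27}
$$

We first bound the terms with large $J$. Put $\Lambda=r/\bar\ell^2$ with $r<1$, so that $\Lambda^{-2}=O(\epsilon)$. For $|\sigma_i|\le\Lambda$, equation (11) gives

$$
|s_i|\le r/\sqrt{N+1},\qquad |\beta_i|\le1+r\sqrt{N+1}/8 .
$$

For a small fixed $r$ and small $\epsilon$, all $\delta_{ij}$ then lie in a fixed compact subset of the domain of holomorphy. Cauchy's inequality bounds $R_J$ by $C\Lambda^{-|J|}$ times the $C^{n+1}$ norm of the test function.

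For fixed $j,K\ge0$ we also have, on the range of $\bar u_0$ over the support of $g$,

$$
\sum_{p\ge K}\Lambda^{-p}\sup\big|\bar f^{(p+j)}\big|=O(\Lambda^{-K}).\tag{28}
$$

A shift of $p$ reduces this to $j=0$. By (14), $\bar f$ is uniformly bounded on discs of some fixed radius $d$ about that range. The $p$-th term is therefore at most $C\,p!\,(d\Lambda)^{-p}$. These bounds decrease geometrically up to $p=d\Lambda/2$, so this part of the sum is $O(\Lambda^{-K})$. For larger $p$, use Cauchy's inequality on a circle of radius $2p/\Lambda$ together with (13). The term is then at most $C\,2^{-p}e^{C'p^{2/3}}$, and the remaining sum is exponentially small in $\Lambda$. This proves (28).

Taking $K=2n+2$, the terms of (27) with some $J_i\ge K$ contribute $O(\epsilon^{-n}\Lambda^{-K})=O(\epsilon)$.

The finitely many remaining $R_J$ can be computed from the values of $R$ on $|\sigma_i|=1$. There $\delta_{ij}=O(\epsilon)$ and $\beta_i=1-k\sigma_i/2+O(\epsilon)$. Expand $R$ in the $\delta_{ij}$, and represent each monomial by a graph on $\{0,\dots,n\}$. By the deletion rule, a component not containing $0$ factors out, and it vanishes because $\mathcal S^{-1}\mathcal S=1$. The expansion therefore starts at degree $n$, with the spanning trees, and the remainder is $O(\epsilon^{n+1})$.

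In a tree rooted at $0$, take a leaf $j$ with parent $i$ and sum over $j\notin I$ and $j\in I$. By (9), the two values of $L_{ij}$ differ by $2\pi i\,G(z_i,z_j)$, whether or not $i\in I$. Removing the leaves one after another, we find that each line contributes

$$
\frac{2i}{\pi\epsilon}\cdot2\pi i\,\delta_{ij}\,G=-(\sigma_i\beta_j+\beta_i\sigma_j)\,G(z_i,z_j).
$$

By (14) we may replace $\bar f$ by $\bar F$, with an error $O(\epsilon)$. Then $\sigma_j$ acts on $\bar W$ as $\partial_U$, and $1-k\sigma_j/2$ acts as $\partial_V$. The sum over labelled trees with weight $1/n!$ is exactly the iteration of (25). This proves (26).

The same counting applies to a product of several fields. Each component of a graph must contain an external point, and connecting two external points costs an extra power of $\epsilon$. The correlation functions of $\epsilon U_\lambda$ and $V_\lambda$ therefore factorize in the limit, so the limiting geometry has no fluctuations.

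**The black hole states.** In cases (A) and (B), $2\bar W_U\bar W_V=e^{2V}$. Equation (4), with $\lambda^2$ replaced by $\bar\lambda^2g^2$, shows that the lowest components of the series (25) terminate:

$$
v_{cl}=0,\qquad u_{cl}=\bar u_0-\bar\lambda^2(x^+-c^+)(x^--c^-)\quad\text{on }\mathcal D.\tag{29}
$$

The constants are defined by $\int_{-\infty}^{x^\pm}g_\pm^2=x^\pm-c^\pm$ on $I_\pm$.

Let $u_*$ be one of the solutions of Section 2, with coupling $\bar\lambda_0$. Let $\mathcal D$ be any closed null rectangle on which $u_*>0$, and choose

$$
\bar u_0=u_*+\bar\lambda_0^2(x^+-c^+)(x^--c^-).
$$

This is a free solution. It is positive on the support of $g$ if $g$ falls to zero in a thin enough collar. At $\bar\lambda=\bar\lambda_0$, the limit (29) of $\epsilon\langle u_\lambda\rangle$ equals $u_*$ throughout $\mathcal D$.

The matter does not enter $W$, so its state can be chosen separately. In case (A) take a coherent state over the $x^\pm$ vacuum, with energy density $\tau/\epsilon$. For the eternal black hole, which exists also at $N=0$, take $\tau=0$. In case (B) build the coherent state over the vacuum of the coordinates $\pm\ln(\pm x^\pm)$. The Schwarzian term then adds

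$$
-\frac{3N/2}{48(x^\pm)^2}=-\frac1{4\epsilon(x^\pm)^2}.
$$

In both cases $\epsilon\langle T^m_{\pm\pm}\rangle$ is given by (8). With the ghosts in the $x^\pm$ vacuum, the total stress tensor has expectation value $\partial_\pm^2u_0+\langle T^m_{\pm\pm}\rangle=0$, exactly in $\epsilon$. The expectation values of the supercurrents vanish by fermion parity.

The rectangle may contain the apparent horizon and trapped points. In case (A), the function (7) is concave in $x^+$ and decreasing in $x^-$. Every point before the singularity is therefore the future corner of an allowed rectangle that starts in the vacuum region. In case (B) we obtain the receding horizon of the RST solution.

**The cosmological term.** Take $F=\sqrt u$ and fixed $N$. Equations (16) and (28), with $K=1$ and $\epsilon=1/U$, show that the symbol of (17) is $\sqrt U\,e^V\,[1+O(1/U)]$ at fixed $V$. The weak coupling limit is thus the classical superpotential (2).

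We can also exhibit the cosmological term at finite coupling. Let $u_0=M$ be constant, and put $\delta=\delta_{12}$. The kernel of the first-order term of $(W_V)_\lambda$ is $2i\sin(\pi\delta)\,(z^+_{12}z^-_{12})^\delta$, restricted to $z_{12}^\pm>0$. Performing the $\theta$ integrals and using the field equation, we find on $\mathcal D$

$$
\partial_+\partial_-\langle u_\lambda\rangle=-\frac{4\lambda^2}\pi\oint\!\!\oint\frac{ds_1ds_2}{(2\pi i)^2}\,m(s_1)m(s_2)\,\beta(s_1)\,e^{(s_1+s_2)M}\sin(\pi\delta)\,\Gamma_+\Gamma_-+O(\lambda^3),\tag{30}
$$

where $\Gamma_\pm=\int_0^\infty dy\,y^\delta g_\pm'(x^\pm-y)=1+O(\delta)$. By (28), the coefficient of $\lambda^2$ is $-2ff'+O(1/M)=-1+O(1/M)$, the CGHS value.

The same calculation applies to a single exponential with $0<\delta<1$. The square of such an operator vanishes at coincident points, and this was the reason given in [5] for the absence of a potential. Nevertheless $\sin\pi\delta\neq0$. The exchange of two fermions between Yukawa vertices produces the effect that is classically ascribed to the auxiliary fields.

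## 5. Summary and Discussion

For every $N\ge0$, the superpotential (17), with $f$ given by (15), quantizes the dilatonic supergravity of [5,6] with exact superconformal symmetry at all orders in $\lambda$. Its expectation values reproduce the CGHS black hole at large mass. The disappearance found in [5] comes from the choice $W=e^V$ and is not a consequence of supersymmetry.

The construction extends the dimension condition of [9] to all orders and to every prepotential. It also exhibits the semiclassical model of [8] as the large $N$ limit of exactly superconformal theories. This does not conflict with the observation [9,10] that the bosonic truncation at finite $N$ cannot coincide with the soluble bosonic model.

The results have three limitations.

- The fields are formal power series in $\lambda$. We have not shown convergence at finite $\epsilon$. The limit (26) is taken coefficient by coefficient, although the limiting series (29) terminates.
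- The symmetry is established as an operator identity, but in the black hole states the constraints are imposed on expectation values, as in the semiclassical treatments [3,4]. We have not constructed a positive physical Hilbert space.
- The limit requires $u_*>0$, so it says nothing about the singularity or the endpoint of evaporation.

## References

1. C. G. Callan, S. B. Giddings, J. A. Harvey and A. Strominger, Phys. Rev. D45 (1992) R1005.
2. F. David, Mod. Phys. Lett. A3 (1988) 1651; J. Distler and H. Kawai, Nucl. Phys. B321 (1989) 509; J. Distler, Z. Hlousek and H. Kawai, Int. J. Mod. Phys. A5 (1990) 391.
3. A. Bilal and C. G. Callan, Nucl. Phys. B394 (1993) 73; S. P. de Alwis, Phys. Lett. B289 (1992) 278.
4. J. G. Russo, L. Susskind and L. Thorlacius, Phys. Rev. D46 (1992) 3444.
5. S. Nojiri and I. Oda, hep-th/9209118.
6. Y. Park and A. Strominger, Phys. Rev. D47 (1993) 1569, hep-th/9210017.
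7. S. Hellerman and I. Swanson, hep-th/0612116.
8. A. Bilal, hep-th/9301021.
9. U. H. Danielsson, Phys. Lett. B307 (1993) 44.
10. A. Bilal, hep-th/9307052, Section 2.
11. L. Bergamin, D. Grumiller and W. Kummer, hep-th/0404004.
12. C. G. Callan and Z. Gan, Nucl. Phys. B272 (1986) 647.
13. C. Schmidhuber, hep-th/9212075.
14. M. B. Green and N. Seiberg, Nucl. Phys. B299 (1988) 559; for super-Liouville theory see T. Fukuda and K. Hosomichi, hep-th/0202032.
15. E. R. Speer, J. Math. Phys. 9 (1968) 1404; Ann. Inst. H. Poincaré A23 (1975) 1.
16. H. Epstein and V. Glaser, Ann. Inst. H. Poincaré A19 (1973) 211.
17. D. Bahns and K. Rejzner, Commun. Math. Phys. 357 (2018) 421.
18. A. Fotopoulos and A. A. Tseytlin, hep-th/0310253.
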